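\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\Prism}{{\boldsymbol{\Delta}}}
\newcommand{\WCart}{\mathrm{WCart}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
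\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{A Witt vector chart for the prismatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Bhatt and Lurie that identifies prismatic crystals and prismatic cohomology with quasi-coherent complexes and coherent cohomology on the Cartier--Witt stack. Locally, one cosimplicial ring presents both the stack and the prismatic site, and the properties of this ring follow from the formula $V(u)y=V(uFy)$. Neither the Hodge--Tate comparison nor quasisyntomic descent is needed.
\end{abstract}

\maketitle
\tableofcontents

We write BL.x.y for item x.y of \cite{BL}. These pointers identify statements and give credit; no result of \cite{BL} enters the proofs.

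\section{Introduction}

Bhatt--Lurie \cite{BL} and Drinfeld \cite{Drinfeld} attach a stack $\WCart_X$ to a $p$-adic formal scheme $X$. When $X$ lives over $\ol A=A/I$ for a bounded prism $(A,I)$, there is also a relative stack $\WCart_{X/A}$. The main theorem of \cite{BL} compares these stacks with the prismatic theory of \cite{BS}. It has three parts, and our goal is to reprove each of them under its original hypotheses.
\begin{enumerate}
\item[(I)] \emph{Crystals} (BL.6.4, 6.5, 7.22, 7.23, 8.13, 8.15). If $X$ is $p$-quasisyntomic, then $\WCart_X$ is classical, and quasi-coherent complexes on it are the same as crystals on the absolute prismatic site $X_\Prism$. The same holds for $\WCart_{X/A}$ and $(X/A)_\Prism$ if $X$ is quasi-lci over $\ol A$.
\item[(II)] \emph{Cohomology} (BL.7.20). The complex $\RG(\WCart_{X/A},\cO)$ is the derived prismatic cohomology of $X/A$ if $X$ is quasi-lci over $\ol A$, and also if $X$ is any derived formal scheme whose K\"ahler differentials modulo $p$ are locally finitely generated.
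\item[(III)] \emph{Pushforwards} (BL.8.16). Under the analogous conditions on a map $X\to Y$, the equivalence in (I) for $Y$ matches the two pushforwards of the structure sheaf.
\end{enumerate}

The idea is as follows. Say $I=(d)$ and $X=\Spf(R)$, and choose generators of the $\ol A$-algebra $R$. An $S$-point of $\WCart_{X/A}$ is a map $R\to W(S)/d$, while an object of the site is a map $R\to B/d$ for a prism $B$. In both cases, the images of the generators can be lifted, to $W(S)$ or to $B$, without passing to any cover. As $W(S)$ is the cofree $\delta$-ring on $S$, the two resulting moduli problems are corepresented by the same ring $E$. So the \v{C}ech nerve of $E$ presents both the stack and the site, provided that the completion of $E$ is a bounded prism.

In \S\ref{s:env}, we construct $E$ and verify this proviso. Modulo $d$, multiplication by $d$ on Witt vectors has the form $y\mapsto V(uFy)$, and the monomial basis for the Frobenius $F$ gives a filtration on $E/d$ whose graded pieces are divided powers (Proposition~\ref{filtration}). In \S\ref{s:rel}, we deduce that $\WCart_{X/A}$ is the colimit of the formal spectra of the prisms over $X$, already in the Zariski topology (Theorem~\ref{relative}). This implies the relative form of (I). In \S\ref{s:der}, we apply the same filtration to the \v{C}ech nerve and obtain (II) (Theorem~\ref{cohomology}). The absolute form of (I) and part (III) follow formally in \S\ref{s:abs}.

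\begin{remark}[Earlier proofs]
The argument in \cite{BL} descends from semiperfectoid rings. It needs to know that prismatization turns quasisyntomic covers into flat covers; this is proved using animated prisms and the Hodge--Tate comparison (BL.2.17, 6.3). It also needs to compute the prismatization of a semiperfectoid ring; in general, this goes through an affineness theorem for nonconnective derived rings (BL.7.17), which rests on the Hodge--Tate gerbe (BL.5.12). Finally, it uses the comparison of derived and site-theoretic cohomology from \cite[Theorem 4.3.6]{APC}. Holeman \cite{Holeman} later deduced the affineness theorem formally from a theory of nonconnective $\delta$-rings, and Antieau--Krause--Nikolaus \cite{AKN} extended the cohomological comparison to more general bases. The proof below bypasses all of these intermediate results, and we do not reprove the affineness theorem. Every $\delta$-ring that we use is discrete.
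\end{remark}

\begin{remark}[Sources of the ideas]
For smooth $R$, the completion of $E$ is the weakly initial prism of \cite[Construction 4.17]{BS}; see also \cite[\S3.1]{LiLiu} and BL.7.12. The work closest to \S\ref{s:env} is that of Mao \cite{Mao}. He introduced the method of extending constructions from free pairs, and he proved that animated prismatic envelopes have a conjugate filtration by divided powers, with discreteness as a consequence. Proposition~\ref{filtration} is a version of his theorem, for which we give a short proof in Witt coordinates. He also combines conjugate filtrations with \v{C}ech--Alexander complexes in the crystalline setting. The roles of the equation $d=V(u)$ and of the group $\Ga^\sharp$ come from \cite{Drinfeld} and BL.5.10--5.12. The passage from the relative to the absolute case follows \cite[\S3]{APC} and BL.8.11. Our contribution is to use $E$ as a chart of the stack that is surjective on points, and to derive the whole theorem from this chart.
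\end{remark}

\begin{notation}[Conventions]
Tensor products, quotients by elements, completions and divided powers $\Gamma^k$ are derived unless we call them classical. A complex $M$ over an animated ring $R$ has \emph{$p$-complete Tor-amplitude in $[a,b]$} if $M\otimes_R\pi_0(R/p)$ has Tor-amplitude in cohomological degrees $[a,b]$. For $a=b=0$, we call $M$ \emph{$p$-completely flat}. A $\Lambda$-algebra $R$ is \emph{quasi-lci} if it is discrete with bounded $p^\infty$-torsion and $L_{R/\Lambda}$ has $p$-complete Tor-amplitude in $[-1,0]$. A formal scheme is quasi-lci if its affine opens are so, and it is \emph{$p$-quasisyntomic} if it is quasi-lci over $\Z_p$. Presheaves take values in spaces, in a universe large enough to form colimits over prismatic sites. Functors on rings, such as $S\mapsto S$ and $S\mapsto\cD(S)$, are extended to presheaves by taking the limit over all points; this defines $\RG(-,\cO)$ and $\cD_{qc}(-)$.
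\end{notation}

\begin{notation}[The stacks]
For an animated ring $S$, let $W(S)$ be the animated ring of $S$-points of the Witt ring scheme $W=\Spec\Z[y_0,y_1,\dots]$. A $\delta$-ring $B$ has a canonical map $B\to W(B)$, so $W(S)$ is a $B$-algebra whenever $S$ is.

For a bounded prism $(A,I)$, put $\ol C=C\otimes_A\ol A$ for any animated $A$-algebra $C$. If $X$ is a derived $p$-adic formal $\ol A$-scheme and $S$ is a $(p,I)$-nilpotent animated $A$-algebra, then $\WCart_{X/A}(S)$ is the space of $\ol{W(S)}$-points of $X$ over $\ol A$.

A \emph{Cartier--Witt divisor} on a $p$-nilpotent animated ring $S$ is a map $I\to W(S)$ from an invertible module which, locally on $S$, is multiplication by a Witt vector $\xi$ with $\xi_0$ nilpotent and $\xi_1$ a unit. An $S$-point of $\WCart_X$ is such a divisor together with a $W(S)/I$-point of $X$.

An object $B$ of the relative or absolute prismatic site is a bounded prism with a map $\Spf(\ol B)\to X$. Base change along $B\to W(S)$ defines a map $\rho_B$ from $\Spf(B)$ to the corresponding stack. As $B$ is bounded, $\Spf(B)$ is the colimit of the spectra of the classical quotients $B/(p,I)^n$, and $\cD_{qc}(\Spf B)$ is the $\infty$-category $\wh\cD(B)$ of $(p,I)$-complete complexes.
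\end{notation}

\begin{remark}[What we quote]\label{inputs}
Besides general facts on animation, completion and descent, we use the following.
\begin{enumerate}
\item[(a)] The functor $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings \cite{Joyal}. If $p$ lies in the Jacobson radical of a ring, a Witt vector over it is a unit as soon as its zeroth component is, since all its ghost components are then units.
\item[(b)] Over $\Z_{(p)}$, the map $y\mapsto y_0$ lifts uniquely to an isomorphism of group schemes from $W[F]=\ker(F\colon W\to W)$ to the divided power hull $\Ga^\sharp$ of the origin in $\Ga$ \cite[Lemma 3.2.6]{Drinfeld}.
\item[(c)] Over a ring with bounded $p^\infty$-torsion, a $p$-complete and $p$-completely flat complex is discrete with bounded $p^\infty$-torsion \cite[Lemma 4.7]{BMS}.
\item[(d)] The first properties of prisms \cite[\S\S2--3]{BS}. A $\delta$-structure extends uniquely to the classical completion along a finitely generated ideal containing $p$. Completed Zariski localizations of bounded prisms are bounded prisms. If $d$ generates the ideal of a prism, then $\delta(d)$ is a unit. A map of prisms $(A,I)\to(B,J)$ has $IB=J$. The structure sheaf has no higher cohomology on a bounded prism, so the cohomology of a prismatic site is $\lim_B B$.
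\end{enumerate}
\end{remark}

\section{Envelopes via Witt vectors}\label{s:env}

In this section, we fix a bounded prism $(A,(d))$ with principal ideal. We attach a ring $E$ to a surjection onto an $\ol A$-algebra, compute it modulo $d$ (Proposition~\ref{filtration}), and show that it gives a bounded prism in the quasi-lci case (Proposition~\ref{prism}).

\begin{notation}[Pairs, following Mao]
A \emph{pair} $(P\to R)$ consists of an animated $A$-algebra $P$, an animated $\ol A$-algebra $R$, and an $A$-algebra map $P\to R$ that is surjective on $\pi_0$. It is a \emph{presentation} if $P$ is a polynomial $A$-algebra on some set of variables. It is \emph{free} if it has the form
\[ A[X_1,\dots,X_a,Y_1,\dots,Y_b]\to\ol A[X_1,\dots,X_a],\qquad Y_j\mapsto0. \]
Colimits of pairs are computed separately on $P$ and $R$. The free pairs $(A[X]\to\ol A[X])$ and $(A[Y]\to\ol A)$ corepresent the underlying spaces of $P$ and of $\fib(P\to R)$. These two functors are jointly conservative and preserve sifted colimits, because the fibre is connective. Hence the $\infty$-category of pairs is freely generated under sifted colimits by the ordinary category of free pairs \cite[Proposition 5.5.8.22]{HTT}. In particular, a functor on free pairs has a unique extension preserving sifted colimits, namely its left Kan extension.

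We write $N=L_{R/\ol P}[-1]$. This is a connective $R$-module whose formation preserves sifted colimits. For a free pair, it is the conormal module, with basis the classes of the $Y_j$.
\end{notation}

\begin{construction}[The envelope]\label{envelope}
Given a pair $(P\to R)$, define an animated $A$-algebra $E$ and an animated $\ol A$-algebra $Q$ by
\begin{align*}
\Map_A(E,S)&=\Map\big((P\to R),\,(W(S)\to\ol{W(S)})\big),\\
\Map_{\ol A}(Q,S)&=\Map\big((P\to R),\,(W(S)\to S)\big),
\end{align*}
where $S$ runs over all animated $A$-algebras and all animated $\ol A$-algebras respectively. For a free pair, the right sides are $W(S)^a\times W(S)^b$ and $W(S)^a\times VW(S)^b$, so they are corepresented by polynomial rings. Therefore $E$ and $Q$ exist for all pairs, and their formation preserves colimits. For an $\ol A$-algebra $S$, we have maps of pairs
\[ (W(S)\to\ol{W(S)})\longrightarrow(W(S)\to S)\longrightarrow(S\to S), \]
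and these induce natural maps $R\to Q\to\ol E$. For a presentation, $Q$ is the polynomial $R$-algebra on the Witt components of positive index of the variables of $P$.
\end{construction}

\begin{lemma}[A basis for the Frobenius]\label{basis}
Give the Witt component $y_n$ weight $p^n$, and put $z=F(y)$. Then $\Z_{(p)}[y_0,y_1,\dots]$ is a graded free module over the polynomial ring $\Z_{(p)}[z_0,z_1,\dots]$. A basis is given by the \emph{reduced} monomials, i.e., those in which every exponent is less than $p$.
\end{lemma}

\begin{proof}
The polynomial $z_n$ is homogeneous of weight $p^{n+1}$ and is congruent to $y_n^p$ modulo $p$. So the map from the free module on the reduced monomials is graded and is bijective modulo $p$. In each weight, it is a map of finite free $\Z_{(p)}$-modules, so it is bijective.
\end{proof}

\begin{proposition}[The envelope modulo $d$]\label{filtration}
For every pair, the $Q$-algebra $\ol E$ has a natural exhaustive multiplicative filtration $0=\Fil_{-1}\to\Fil_0\to\Fil_1\to\cdots$, with a natural isomorphism of graded algebras
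\[ \gr_*\ol E\simeq Q\otimes_R\Gamma_R^*(N). \]
\end{proposition}

\begin{proof}
The functors $\ol E$, $Q$ and $Q\otimes_R\Gamma^k_R(N)$ preserve sifted colimits. It therefore suffices to treat free pairs functorially, and there all the rings involved are discrete.

The image of $d$ in $W(A)$ has components $(d,\delta(d),\dots)$. Its image in $W(\ol A)$ is thus $V(u)$ for a unit $u$. A map from a free pair to $(W(S)\to\ol{W(S)})$ is given by Witt vectors $x_i,y_j$, with $X_i\mapsto x_i$ and $Y_j\mapsto dy_j$. A map to $(W(S)\to S)$ is given by Witt vectors $x_i,z_j$, with $X_i\mapsto x_i$ and $Y_j\mapsto V(uz_j)$. Since $V(u)y=V(uFy)$, the map
\[ Q=\ol A[x_{i,n},z_{j,n}]\longrightarrow\ol E=\ol A[x_{i,n},y_{j,n}] \]
is given by $z_j=F(y_j)$. Let $\Fil_k\ol E$ be the $Q$-span of the monomials in the $y_{j,n}$ of weight at most $k$. By Lemma~\ref{basis}, it is free on the reduced monomials of weight at most $k$. The components of $F(y_j)$ have positive weight but lie in $\Fil_0$, so we get a map
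\[ Q[y_{j,n}]\big/\big(F(y_j)_n\big)_{j,n}\longrightarrow\gr_*\ol E \]
from the classical quotient. This map is an isomorphism, as the reduced monomials are a basis of both sides. Thus $\Spec(\gr_*\ol E)=W[F]^b_Q$. By Remark~\ref{inputs}(b), we obtain $\gr_*\ol E\simeq Q\otimes_R\Gamma_R^*(N)$, with $y_{j,0}$ corresponding to the class of $Y_j$.

It remains to check naturality for a map $(P\to R)\to(P'\to R')$ of free pairs. Such a map sends $Y_j$ to $\sum_lg_{jl}Y'_l+dh_j$ for some $g_{jl},h_j\in P'$. The induced map $\ol E\to\ol E{}'$ is then given by
\[ y_j\longmapsto\sum_lg_{jl}\,y'_l+h_j, \]
where the operations are those of Witt vectors and the coefficients are taken in $W(Q')$. The $n$-th component of $\sum_l g_{jl}y'_l$ is homogeneous of weight $p^n$ in the variables $y'$, and adding $h_j$ changes it by terms of lower weight. So the filtration is preserved, and the map on $\Spec(\gr_*)$ is the matrix $(g_{jl})$ acting on powers of $W[F]$. As $(gy)_0=g_0y_0$, a Witt vector $g$ acts on $W[F]\simeq\Ga^\sharp$ by the scalar $g_0$; this can be checked on the universal $g$, where all the rings are $p$-torsionfree. Finally, the zeroth components of the $g_{jl}$ are their images in $R'$, and these form the matrix of $N\to N'$.
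\end{proof}

\begin{corollary}\label{flat}
Let $P\to R$ be a presentation such that $L_{R/\ol A}$ has $p$-complete Tor-amplitude in $[-1,0]$. Then $\ol E$ and all the $\Fil_k\ol E$ are $p$-completely flat over $R$.
\end{corollary}

\begin{proof}
The module $N$ is connective and is the fibre of $\Omega^1_{P/A}\otimes_PR\to L_{R/\ol A}$, so it is $p$-completely flat. The functor $\Gamma^k$ commutes with base change, and it preserves flatness by Lazard's theorem. Since $Q$ is a polynomial $R$-algebra, each $\gr_k\ol E$ is $p$-completely flat. The claim follows by taking extensions and a filtered colimit.
\end{proof}

\begin{proposition}[The envelope as a prism]\label{prism}
Let $P\to R$ be a presentation with $R$ quasi-lci over $\ol A$. Then the $(p,d)$-completion $\wh E$ is naturally a bounded prism over $A$, equipped with a map of pairs $\iota\colon(P\to R)\to(\wh E\to\wh E/d)$ that has the following properties.
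\begin{enumerate}
\item For every bounded prism $B$ over $A$, composition with $\iota$ gives a bijection
\[ \Hom_{A,\delta}(\wh E,B)\simeq\Map\big((P\to R),(B\to\ol B)\big). \]
\item For every $(p,d)$-nilpotent animated $A$-algebra $S$, the identification
\[ \Map_A(\wh E,S)=\Map_A(E,S)=\Map\big((P\to R),(W(S)\to\ol{W(S)})\big) \]
sends $f$ to the composite of $\iota$ with the map induced by $\wh E\to W(\wh E)\xrightarrow{W(f)}W(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{flat} and Remark~\ref{inputs}(c), the ring $\wh E/d$ is discrete with bounded $p^\infty$-torsion. So $d$ is injective on $\pi_0\wh E$ and surjective on $\pi_i\wh E$ for $i>0$. The latter groups vanish by the derived Nakayama lemma. Each $\wh E/d^n$ is $p$-complete with bounded $p^\infty$-torsion, hence classically $p$-complete. It follows that $\wh E=\lim_n\wh E/d^n$ is the classical $(p,d)$-completion of $\pi_0E$. For the same reason, any bounded prism $B$ over $A$ is classically complete.

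On discrete $A$-algebras, the functor $C\mapsto\Map((P\to R),(C\to\ol C))$ is corepresented by a discrete $A$-algebra $D$. Indeed, for a free pair one takes the polynomial ring $A[X_i,Y_j/d]$, and in general one passes to colimits. By definition, $\Hom_A(\pi_0E,S)=\Hom_A(D,W(S))$ for discrete $S$. Remark~\ref{inputs}(a) now shows that $\pi_0E$ is the free $\delta$-$A$-algebra on $D$, and that the universal map $D\to W(\pi_0E)$ is the composite $D\to\pi_0E\to W(\pi_0E)$.

The $\delta$-structure extends to $\wh E$, which is therefore a bounded prism. Let $\iota$ correspond to the map $D\to\wh E$. Then (1) is the universal property of the free $\delta$-algebra. By Yoneda's lemma, (2) amounts to saying that $E\to\wh E$ classifies the composite $D\to\wh E\to W(\wh E)$. This follows from the description of the universal map just given.
\end{proof}

\section{The relative prismatization as a colimit of prisms}\label{s:rel}

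In this section, we prove the relative form of (I). The affine case comes from the following lemma, applied once to Witt vectors and once to prisms.

\begin{lemma}[The chart]\label{chart}
Let $(A,(d))$ be a bounded prism and let $P\to R$ be a presentation. Put $P^m=P^{\otimes_A(m+1)}$, and let $E^\bullet$ be the envelope of the cosimplicial pair $(P^\bullet\to R)$.
\begin{enumerate}
\item There is a natural isomorphism of presheaves $\colim_{\Delta^{op}}\Spf(\wh E^\bullet)\simeq\WCart_{\Spf(R)/A}$.
\item If $R$ is quasi-lci over $\ol A$, then the maps $\rho_B$ give an isomorphism of presheaves
\[ \colim_{B\in(\Spf(R)/A)_\Prism}\Spf(B)\simeq\WCart_{\Spf(R)/A}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For any animated $A$-algebra $C$, the forgetful map
\[ \Map\big((P\to R),(C\to\ol C)\big)\longrightarrow\Map_{\ol A}(R,\ol C) \]
is a base change of $\Map_A(P,C)\to\Map_A(P,\ol C)$. It is thus surjective on $\pi_0$, as $P$ is a polynomial algebra. Its \v{C}ech nerve is obtained by replacing $P$ with $P^\bullet$. Hence
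\[ \colim_{\Delta^{op}}\Map\big((P^\bullet\to R),(C\to\ol C)\big)\simeq\Map_{\ol A}(R,\ol C). \]
Taking $C=W(S)$ gives (1).

For (2), take $C$ to be a bounded prism over $A$, and pass to the fibre over a given map $R\to\ol C$. By Proposition~\ref{prism}(1), we find that the presheaves on $(\Spf(R)/A)_\Prism$ represented by $\wh E^\bullet$ have the final presheaf as their colimit. Consequently $\colim_B\Spf(B)\simeq\colim_{\Delta^{op}}\Spf(\wh E^\bullet)$. By Proposition~\ref{prism}(2), the augmentation in (1) is $\rho_{\wh E^\bullet}$. So (2) follows from (1).
\end{proof}

To globalize, we use the next lemma, which we state for both kinds of stack.

\begin{lemma}[Zariski localization]\label{local}
Let $X$ be a derived $p$-adic formal scheme. Let $\cY_X$ denote either $\WCart_X$ or, if $X$ lives over $\ol A$, the stack $\WCart_{X/A}$. Let $\cC_X$ be the corresponding prismatic site, and let $\{X_i\}$ be an open cover of $X$.
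\begin{enumerate}
\item Zariski locally, each point of $\cY_X$ and each object of $\cC_X$ lies over some $X_i$ and has trivial invertible module $I$.
\item If $\cF$ is a Zariski sheaf on the test rings $S$, then the source and target of the map
\[ c_X\colon\cF(\cY_X)\longrightarrow\lim_{B\in\cC_X}\cF(\Spf B) \]
are sheaves as $X$ varies through its open subschemes.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $S$-point of $\cY_X$. Cover the closed subset $\Spec(W(S)/I)$ of $\Spec W(S)$ by finitely many principal opens $D(g)$, such that $I$ is trivial on each $D(g)$ and each $D(g)\cap\Spec(W(S)/I)$ maps into some $X_i$. The zeroth components $g_0$ generate the unit ideal of $\pi_0S$, since $I$ has nilpotent image there. Moreover, $g$ is a unit in $W(S[1/g_0])$. This proves (1) for points. For a prism $B$, use the completed localizations $B[1/g]^\wedge$ in the same way.

An open $U\subset X$ defines a subpresheaf $\cY_U\subset\cY_X$ and a sieve $\cC_U\subset\cC_X$. These assignments preserve finite intersections, and by (1) they carry covers to Zariski covers. As $B\mapsto\cF(\Spf B)$ is a Zariski sheaf on $\cC_X$, we get (2).
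\end{proof}

\begin{theorem}[The relative comparison]\label{relative}
Let $(A,I)$ be a bounded prism and let $X$ be a quasi-lci $p$-adic formal $\ol A$-scheme. Then the map
\[ \colim_{B\in(X/A)_\Prism}\Spf(B)\longrightarrow\WCart_{X/A} \]
becomes an isomorphism after Zariski sheafification. Consequently, $\WCart_{X/A}$ is classical, i.e., as a sheaf it is a colimit of spectra of discrete rings. Pullback gives symmetric monoidal equivalences
\[ \cD_{qc}(\WCart_{X/A})\simeq\lim_B\wh\cD(B),\qquad
\cD_{qc}\big(\WCart_{X/A}\times_{\Spf A}\Spf\ol A\big)\simeq\lim_B\wh\cD(\ol B), \]
and an isomorphism $\RG(\WCart_{X/A},\cO)\simeq\RG((X/A)_\Prism,\cO_\Prism)$. These comparisons also hold for the restriction of $\WCart_{X/A}$ to discrete rings.
\end{theorem}

\begin{proof}
The first assertion says that $c_X$ is an isomorphism for every $\cF$. By Lemma~\ref{local}, we may assume that $X$ is affine and lies over a principal open $\Spf(A')\subset\Spf(A)$ on which $I$ is trivial. Replacing $A$ with $A'$ changes neither the stack nor the site. Now apply Lemma~\ref{chart}(2).

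The consequences follow because each $\Spf(B)$ is classical, and because $\cD(-)$ and $\cO$ are Zariski sheaves. Here we also use that colimits and Zariski sheafification commute with base change to $\Spf(\ol A)$ and with restriction to discrete rings.
\end{proof}

\section{Derived prismatic cohomology}\label{s:der}

In this section, we fix a bounded prism $(A,I)$ and prove (II). We first show that the comparison map is the map exchanging a totalization with the colimit along the filtration of \S\ref{s:env}. This settles the quasi-lci case at once. The other case is an induction on the number of generators of $\Omega^1$.

\begin{construction}[The comparison map]\label{beta}
Let $\Lambda$ be a ring and let $G$ be a functor from animated $\Lambda$-algebras to $\wh\cD(A)$. Up to unique isomorphism, there is one map $\mathbf LG\to G$ that is an isomorphism on finitely generated polynomial algebras and whose source preserves sifted colimits. The operation $G\mapsto\mathbf LG$ commutes with finite limits, as $\wh\cD(A)$ is stable.

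For an animated $\ol A$-algebra $R$, put $H(R/A)=\RG(\WCart_{\Spf(R)/A},\cO)$. By Theorem~\ref{relative}, this is site-theoretic prismatic cohomology when $R$ is a polynomial algebra. So $\mathbf LH(-/A)$ is derived prismatic cohomology $\Prism_{-/A}$, by the definition of the latter, and we obtain
\[ \beta_{R/A}\colon\Prism_{R/A}\longrightarrow H(R/A). \]
This is natural in $R$ and $A$. It agrees with the map of BL.7.19, since on polynomial algebras both maps are inverse to pullback to the site. For a derived formal scheme $X$, the complex $\RG_\Prism(X/A)$ is the limit of $\Prism_{R/A}$ over the affine opens $\Spf(R)\subset X$. By Lemma~\ref{local}, the limit of the maps $\beta_{R/A}$ is a map
\[ \beta_{X/A}\colon\RG_\Prism(X/A)\longrightarrow\RG(\WCart_{X/A},\cO). \]
\end{construction}

In the next three lemmas, we assume that $I=(d)$. Given a presentation $P\to R$, write $E^\bullet$, $Q^\bullet$, $N^\bullet$ for the objects attached to $(P^\bullet\to R)$. Put $\Omega=\Omega^1_{P/A}\otimes_PR$, so that
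\begin{equation}\label{conormal}
N^\bullet=\fib\big(\Omega^{\oplus(\bullet+1)}\xrightarrow{\ \mathrm{sum}\ }\Omega\to L_{R/\ol A}\big).
\end{equation}
Let $K^\bullet=\ol E{}^\bullet/p$, filtered as in Proposition~\ref{filtration}. Define a filtered $E_\infty$-ring $T$ by $\Fil_kT=\Tot(\Fil_kK^\bullet)$ and $T=\colim_k\Fil_kT$. By Lemma~\ref{chart}(1), we have a natural map
\[ \theta\colon T\longrightarrow\Tot(K^\bullet)\simeq H(R/A)/(p,d). \]

\begin{lemma}[The comparison map via the filtration]\label{exchange}
Let $P\to R$ be a presentation.
\begin{enumerate}
\item If $R/p$ has only finitely many nonzero homotopy groups and $L_{R/\ol A}$ has $p$-complete Tor-amplitude in $[-1,0]$, then $\theta$ is an isomorphism.
\item In general, $\theta$ is identified with the reduction of $\beta_{R/A}$ modulo $(p,d)$. In particular, $\beta_{R/A}$ is an isomorphism if and only if $\theta$ is.
\end{enumerate}
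\end{lemma}

\begin{proof}
(1) By Corollary~\ref{flat}, each $\Fil_kK^m$ is flat over $R/p$. So these complexes lie in a fixed bounded range of degrees. Totalization commutes with filtered colimits of such complexes.

(2) The functors $T$ and $\Prism_{R/A}/(p,d)$ on presentations both map to $H(R/A)/(p,d)$. Both maps are isomorphisms on free pairs, by (1) and by construction respectively. The second functor is left Kan extended from free pairs, as it preserves sifted colimits of pairs. It therefore suffices to show that $T$ is left Kan extended from free pairs, and we may check this for each $\gr_kT$.

The cosimplicial ring $Q^\bullet$ is the \v{C}ech nerve of $R\to Q^0$, and this map has a retraction since $Q^0$ is a polynomial algebra. Thus $M\simeq\Tot(Q^\bullet\otimes_RM)$ for every $R$-module $M$. Totalizing in one cosimplicial direction at a time, we get natural isomorphisms
\[ \Tot\Gamma^k_R(N^\bullet)\xrightarrow{\ \sim\ }\Tot\big(Q^\bullet\otimes_R\Gamma^k_R(N^\bullet)\big),\qquad\text{so}\qquad\gr_kT\simeq\Tot\Gamma_R^k(N^\bullet)/p. \]
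The cosimplicial module $\Gamma^k_R(N^\bullet)$ makes sense for every pair, and its formation preserves sifted colimits. So it is enough to prove that its normalized terms vanish in degrees $m>k$. Its totalization is then a finite limit, and hence also preserves sifted colimits.

The normalized terms are natural retracts of the terms $\Gamma^k_R(N^m)$, so we may assume that the pair is free. By \eqref{conormal}, $N^\bullet$ is then a cosimplicial finite projective module whose normalization lies in degrees $0$ and $1$. The dual simplicial module has the form $M_m=M'\oplus(M'')^{\oplus m}$, where the images of the $m$ degeneracy maps are obtained by omitting one copy of $M''$. If $m>k$, a product of $k$ elements, each taken from one summand, misses some copy of $M''$. So $\mathrm{Sym}^k(M_m)$ is spanned by degenerate elements. Dualizing gives the vanishing.
\end{proof}

\begin{lemma}[The case of no differentials]\label{unramified}
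If $\Omega^1_{\pi_0(R/p)/\ol A}=0$, then $\beta_{R/A}$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose a presentation of $R$. The hypothesis says that $M=(L_{R/\ol A}/p)[-1]$ is connective. As $\Omega$ is free, the map $\Omega/p\to M[1]$ is null, so \eqref{conormal} gives $N^\bullet/p\simeq M\oplus(\Omega/p)^{\oplus(\bullet+1)}$. Forming tensor products and divided powers over $R/p$, we obtain
\[ \gr_*K^\bullet\simeq\Gamma^*(M)\otimes G^{\otimes(\bullet+1)},\qquad\text{where}\quad G=(Q^0/p)\otimes\Gamma^*(\Omega/p). \]
The graded $R/p$-algebra $G$ is augmented, and it has a homogeneous basis containing $1$. It follows that $\gr_*T\simeq\Gamma^*(M)$. Hence $\gr_*K^\bullet$ is the \v{C}ech nerve of $\gr_*T\to\gr_*K^0$, and $\gr_*K^0$ has a homogeneous basis over $\gr_*T$ containing $1$.

Our filtrations are exhaustive and start in degree $0$, so isomorphisms can be detected on $\gr_*$; also, $\gr_*$ commutes with tensor products. Therefore $K^\bullet$ is the \v{C}ech nerve of $T\to K^0$, and lifting the basis shows that $K^0$ has a basis over $T$ containing $1$. In particular, $T\to K^0$ has a $T$-linear retraction. The augmented cosimplicial module $T\to K^\bullet$ is thus a retract of its base change to $K^0$, which is split. So $\theta$ is an isomorphism, and Lemma~\ref{exchange}(2) applies.
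\end{proof}

\begin{lemma}[Moving a variable into the base]\label{variable}
Let $A'$ be the bounded prism $A[t]^\wedge_{(p,d)}$, with $\delta(t)=0$. For an animated $\ol A[t]$-algebra $R$, put $R'=R\otimes_{\ol A[t]}\ol{A'}$. If $\beta_{R'/A'}$ is an isomorphism, then so is $\beta_{R/A}$.
\end{lemma}

\begin{proof}
We shall construct a fibre sequence
\begin{equation}\label{sequence}
H(R/A)/d\longrightarrow H(R'/A')/d\longrightarrow H(R'/A')/d
\end{equation}
that is natural in the $\ol A[t]$-algebra $R$. This suffices. Indeed, both restriction of scalars to $\ol A$ and the functor $R\mapsto R'$ preserve sifted colimits and finitely generated polynomial algebras. So applying $\mathbf L$ with $\Lambda=\ol A[t]$ exhibits $\beta_{R/A}/d$ as the fibre of a map between two copies of $\beta_{R'/A'}/d$.

Let $\cY$ and $\cY'$ be the base changes of $\WCart_{\Spf(R)/A}$ and $\WCart_{\Spf(R')/A'}$ to $\Spf(\ol A)$. Their coherent cohomologies are $H(R/A)/d$ and $H(R'/A')/d$, since reduction modulo $d$ commutes with limits. Write $\ol W$ for the presheaf $S\mapsto\ol{W(S)}$ on $p$-nilpotent animated $\ol A$-algebras. Evaluation at $t$ gives a map $\cY\to\ol W$. As the map $A'\to W(A')$ sends $t$ to $[t]$, we have
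\[ \cY'=\cY\times_{\ol W}\Ga,\qquad\text{where $\tau\colon\Ga\to\ol W$ is given by $a\mapsto[a]$.} \]

Write $d=V(u)$ as before. The isomorphism of schemes $\Ga\times W\to W$ given by $(a,v)\mapsto[a]+V(uv)$ carries translation of $v$ by $Fy$ to translation by $dy$. It therefore identifies $\ol W$ with $\Ga\times\mathrm{Cone}(F\colon W\to W)$, and $\tau$ with the zero section. By Lemma~\ref{basis}, $F$ is faithfully flat, so $\tau$ is a torsor for $W[F]\simeq\Ga^\sharp$. Differentiation of divided power polynomials gives an exact sequence
\[ 0\to\Z_{(p)}\to\cO(\Ga^\sharp)\xrightarrow{\ \partial\ }\cO(\Ga^\sharp)\to0, \]
which is equivariant for translations. Twisting it by the torsor gives a fibre sequence $\cO\to\tau_*\cO\to\tau_*\cO$ on $\ol W$. Since $\tau$ is affine, pulling back to $\cY$ and taking global sections yields \eqref{sequence}.
\end{proof}

\begin{theorem}[The cohomological comparison]\label{cohomology}
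Let $(A,I)$ be a bounded prism and let $X$ be a derived $p$-adic formal $\ol A$-scheme. Suppose that either
\begin{enumerate}
\item the module $\Omega^1_{\pi_0(R/p)/\ol A}$ is finitely generated for each affine open $\Spf(R)\subset X$, or
\item $X$ is quasi-lci over $\ol A$.
\end{enumerate}
Then $\beta_{X/A}\colon\RG_\Prism(X/A)\to\RG(\WCart_{X/A},\cO)$ is an isomorphism.
\end{theorem}

\begin{proof}
It suffices to show that $\beta_{R/A}$ is an isomorphism whenever $R$ satisfies the finiteness condition in (1) or the hypothesis of Lemma~\ref{exchange}(1). Both conditions depend only on the $\ol A/p$-algebra $R/p$, and both are stable under localization.

Choose a finite cover of $\Spf(A)$ by principal opens on which $I$ is trivial, and let $\Spf(A_\sigma)$ run through the intersections of its members. Then $H(R/A)$ is naturally the finite limit of the complexes $H((R\otimes_{\ol A}\ol{A_\sigma})/A_\sigma)$. As $\mathbf L$ commutes with finite limits, $\beta_{R/A}$ is the limit of the corresponding comparison maps. So we may assume that $I=(d)$.

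The second case is now Lemma~\ref{exchange}. In the first case, choose $f_1,\dots,f_r\in\pi_0R$ whose differentials generate $\Omega^1_{\pi_0(R/p)/\ol A}$. We use induction on $r$, allowing $A$ to vary. The case $r=0$ is Lemma~\ref{unramified}. If $r>0$, regard $R$ as an $\ol A[t]$-algebra via $t\mapsto f_r$. Then the differentials of $f_1,\dots,f_{r-1}$ generate $\Omega^1_{\pi_0(R'/p)/\ol{A'}}$, and Lemma~\ref{variable} completes the induction.
\end{proof}

\section{The absolute prismatization}\label{s:abs}

In this section, we deduce the absolute form of (I) by trivializing the invertible module $I$, and then prove (III).

\begin{theorem}[The absolute comparison]\label{absolute}
Let $X$ be a $p$-quasisyntomic $p$-adic formal scheme. Then the map
\[ \colim_{B\in X_\Prism}\Spf(B)\longrightarrow\WCart_X \]
becomes an isomorphism after Zariski sheafification. Consequently, $\WCart_X$ is classical, and pullback gives a symmetric monoidal equivalence
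\[ \cD_{qc}(\WCart_X)\simeq\lim_{B\in X_\Prism}\wh\cD(B). \]
\end{theorem}

\begin{proof}
For $m\ge0$, let $\cY_m$ be the presheaf of points of $\WCart_X$ equipped with $m+1$ trivializations of $I$. Let $\cC_m$ be the category of objects of $X_\Prism$ equipped with $m+1$ generators of $I$. Trivializations exist Zariski locally by Lemma~\ref{local}(1). So for any Zariski sheaf $\cF$, the map $c_X$ is the totalization of the maps
\[ c_m\colon\cF(\cY_m)\longrightarrow\lim_{B\in\cC_m}\cF(\Spf B). \]

Consider the free $\delta$-ring $\Z_{(p)}\{d,v_1,\dots,v_m\}$. By Remark~\ref{inputs}(a), it is the polynomial ring on the components of $m+1$ Witt vectors. Let $A_m$ be obtained from it by inverting $\delta(d),v_1,\dots,v_m$ and completing along $(p,d)$. The sequence $(d,p)$ is regular on $A_m$, so $(A_m,(d))$ is a bounded prism and $\ol{A_m}$ is flat over $\Z_p$. By Remark~\ref{inputs}(c), the formal scheme $X_m=X\times\Spf(\ol{A_m})$ is quasi-lci over $\ol{A_m}$.

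By Remark~\ref{inputs}(d), a map from $A_m$ to a bounded prism $(B,I)$ is the same as a tuple $(d,v_1d,\dots,v_md)$ of generators of $I$. Similarly, an $S$-point of $\Spf(A_m)$ consists of a Witt vector $\xi$, with $\xi_0$ nilpotent and $\xi_1$ a unit, and $m$ units of $W(S)$. This is the same as a Cartier--Witt divisor with $m+1$ trivializations. Thus $\cC_m=(X_m/A_m)_\Prism$ and $\cY_m=\WCart_{X_m/A_m}$, compatibly with the maps $\rho_B$. Theorem~\ref{relative} shows that each $c_m$ is an isomorphism. The consequences follow as in the relative case.
\end{proof}

For a qcqs map $f\colon X\to Y$, the derived prismatic pushforward of the structure sheaf is the crystal $\mathcal H_f$ on $Y_\Prism$ with values $\mathcal H_f(B)=\RG_\Prism(X_{\ol B}/B)$. Its structure as a crystal is the usual base change isomorphism for prismatic cohomology \cite[\S4]{BS}, \cite[\S4]{APC}.

\begin{corollary}[Pushforwards]\label{push}
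Let $f\colon X\to Y$ be a map of qcqs derived $p$-adic formal schemes, with $Y$ $p$-quasisyntomic. Suppose that one of the following holds for all affine opens $\Spf(R)\subset Y$ and $\Spf(R')\subset f^{-1}(\Spf R)$:
\begin{enumerate}
\item the $\pi_0(R'/p)$-module $\Omega^1_{\pi_0(R'/p)/R}$ is finitely generated;
\item after base change to any discrete $p$-nilpotent $R$-algebra, the map $R\to R'$ is flat and its cotangent complex has Tor-amplitude in $[-1,0]$.
\end{enumerate}
Then the equivalence of Theorem~\ref{absolute} carries the pushforward of $\cO$ along $\WCart_X\to\WCart_Y$ to $\mathcal H_f$.
\end{corollary}

\begin{proof}
For $B\in Y_\Prism$, the definitions give $\WCart_X\times_{\WCart_Y}\Spf(B)=\WCart_{X_{\ol B}/B}$. The formal scheme $X_{\ol B}$ satisfies the corresponding hypothesis of Theorem~\ref{cohomology}; in case (2), this uses Remark~\ref{inputs}(c). Pulling back Theorem~\ref{absolute} for $Y$ shows that $\WCart_X$ is the colimit of the $\WCart_{X_{\ol B}/B}$, up to Zariski sheafification. So for $M\in\cD_{qc}(\WCart_Y)$, we have natural isomorphisms
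\begin{align*}
\Map(f^*M,\cO_{\WCart_X})&\simeq\lim_B\Map_B\big(\rho_B^*M,\RG(\WCart_{X_{\ol B}/B},\cO)\big)\\
&\simeq\lim_B\Map_B\big(\rho_B^*M,\mathcal H_f(B)\big)\simeq\Map(M,\mathcal H_f),
\end{align*}
where the last two come from Theorems~\ref{cohomology} and~\ref{absolute}. This is the universal property of the pushforward.
\end{proof}

\end{document}
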